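\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{Conic degeneration and a heat expansion common to all manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in each dimension $n\geq 5$, all closed manifolds carry smooth metrics
with one and the same heat trace expansion, to every order. The metrics can also be
made to share any given finite number of eigenvalues, and to have all their
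eigenvalues agree to within a factor arbitrarily close to one. The statement fails
in dimensions two, three and four. Thus the heat invariants place no bound on the
topology of a manifold from dimension five on. The proof has two parts. We show that
each heat invariant $a_k$ with $k\geq3$ takes both signs on compactly supported
perturbations of $\R^n$, and we use this to cancel, order by order, the divergences
of the heat invariants under conic degeneration.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=(M,g)$ be a closed Riemannian manifold of dimension $n$. All manifolds
are connected and all metrics are smooth. Let $\Delta\geq0$ be the Laplacian on
functions, with eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ and heat kernel
$H^\Omega$. As $t\to0$,
\[
H^\Omega(t,z,z)\sim(4\pi t)^{-n/2}\sum_{k\geq0}u_k(z)t^k,\qquad
\Tr H^\Omega(t)\sim(4\pi t)^{-n/2}\sum_{k\geq0}a_k(\Omega)t^k.
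\]
The numbers $a_k(\Omega)=\int u_k$ are the \emph{heat invariants}. The function
$u_k$ is a universal sum of contractions of the curvature and its derivatives
\cite{gi}. It has weight $2k$, meaning that it is multiplied by $\epsilon^{-2k}$
when distances are multiplied by $\epsilon$, and it is unchanged when we take the
product with a line. Writing $R$ for the scalar curvature, we have
\begin{equation}\label{first}
a_0=\Vol,\qquad a_1=\frac16\int R,\qquad
a_2=\frac1{360}\int\big(5R^2-2|\Ric|^2+2|\Rm|^2\big).
\end{equation}

We study these invariants under a special case of the conic degeneration considered
by Sher \cite{sh}. A \emph{bubble} is a complete $n$-manifold $B$ together with an
isometry between the complement of a compact set and the exterior of a ball in
$\R^n$. A bubble is \emph{standard} if it is $\R^n$ with a metric equal to the
Euclidean metric $|dx|^2$ outside a compact set. For $k\geq1$ we put
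$a_k(B)=\int_Bu_k$, and we let $a_0(B)$ be the volume of the compact set minus that
of the ball. Let $\epsilon B$ be $B$ with distances multiplied by $\epsilon$.

If $\Omega$ is flat near some point and $\epsilon$ is small, we may remove a ball
about that point and put the compact part of $\epsilon B$ in its place. We call the
result $\Omega+\epsilon B$. It is diffeomorphic to $M$ if $B$ is standard. Every
connected sum $M\#Z$ arises in this way, since a closed manifold $Z$ with a point
removed can be given the metric of a bubble. By locality,
\begin{equation}\label{scaling}
a_k(\Omega+\epsilon B)=a_k(\Omega)+\epsilon^{n-2k}a_k(B).
\end{equation}
So the eigenvalues and the heat invariants respond to a small bubble in opposite
ways. Each eigenvalue converges as $\epsilon\to0$, while the invariants with $k>n/2$
diverge unless $a_k(B)=0$.

\subsection{Motivation}

Osgood, Phillips and Sarnak \cite{ops} proved that isospectral sets of closed
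surfaces are compact in the $C^\infty$ topology. Extending this theorem is a central
problem of spectral geometry, and it is one of the motivations of \cite{sh}. A weaker
question is whether the spectrum determines the topology of a manifold up to finitely
many possibilities.

The heat invariants are the basic tool for both questions, because their leading
terms are definite. For $k\geq3$, by \cite{bgo},
\begin{equation}\label{leading}
(-1)^ka_k=\frac{1}{2^{k+1}(2k+1)!!}\int\Big((k^2-k-1)|\nabla^{k-2}R|^2
+2|\nabla^{k-2}\Ric|^2\Big)+\cdots,
\end{equation}
where the omitted terms have degree at least three in the curvature and its
derivatives. If $(-1)^ka_k$ were positive on all nonflat bubbles for even one
$k>n/2$, then by (\ref{scaling}) that invariant would detect every degeneration
$\Omega+\epsilon B$. One might therefore hope that the whole sequence of heat
invariants bounds the topology. We determine the dimensions in which it gives any
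such bound.

\subsection{Prior work}

In dimension three, compactness of isospectral sets was proved within a conformal
class by Chang and Yang \cite{cy}. It was proved under geometric hypotheses by
Anderson \cite{an} and by Brooks, Perry and Petersen \cite{bpp}. A recent preprint of
Li, Wu and Zhou \cite{lwz} removes Anderson's hypothesis on closed geodesics. In all
dimensions, G.~Zhou \cite{zh} proved compactness under a two-sided bound on sectional
curvature.

In the opposite direction, it is well known that moving a bump around a sphere
changes no heat invariant \cite{ze}; such examples have fixed topology. Colin de
Verdi\`ere \cite{cdv} showed that any finite part of the spectrum can be prescribed on
any closed manifold of dimension at least three. Lohkamp \cite{lo} showed that one can
also fix the volume while the higher heat invariants tend to infinity. Van den Berg,
Gilkey and Kirsten \cite{bgk} built smooth metrics whose heat invariants grow
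arbitrarily fast in $k$, by adding a sequence of smaller and smaller perturbations. We
use a sequence of the same kind. Those constructions make the heat invariants large,
which is the direction favored by (\ref{leading}). Our problem is to keep them
bounded, and indeed fixed, while the topology becomes complicated.

\subsection{Main results}

For closed manifolds $\Omega$ and $\Omega'$, put
\[
d(\Omega,\Omega')=\sup_{i\geq1}\big|\log\lambda_i(\Omega)-\log\lambda_i(\Omega')\big|.
\]

\begin{theorem}\label{main}
Let $n\geq5$, $N\in\mathbb N$ and $\eta>0$. One can choose a metric $g_M$ on every
closed $n$-manifold $M$ so that for any two of them, $\Omega=(M,g_M)$ and
$\Omega'=(M',g_{M'})$:
\begin{enumerate}
\item[a)] $a_k(\Omega)=a_k(\Omega')$ for all $k\geq0$;
\item[b)] $\lambda_i(\Omega)=\lambda_i(\Omega')$ for all $i\leq N$;
\item[c)] $d(\Omega,\Omega')<\eta$.
\end{enumerate}
If $n=2$, $3$ or $4$, no choice of metrics satisfies {\rm a)}, even for $k\leq2$.
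\end{theorem}

In particular, for $n\geq5$ no function of all the heat invariants and finitely many
eigenvalues bounds the Betti numbers, the simplicial volume, or the number of
generators of the fundamental group. For even $n\geq6$ the same is true of the Euler
characteristic. Theorem \ref{main} comes from the following relative statement.

\begin{theorem}\label{relative}
Let $n\geq5$, and let $\Omega=(M,g)$ be closed and flat on a nonempty open set $U$.
Given $m\in\mathbb N$ and $\eta>0$, there is a $w\in C_c^\infty(U)$ with
$\|w\|_{C^m}<\eta$ and the following property. Every connected sum $M\#Z$, formed
inside $U$, has a metric $g_Z$ which equals $g$ outside $U$ and satisfies
\[
a_k(M\#Z,g_Z)=a_k(M,e^{2w}g)\quad\text{for all }k\geq0,\qquad
d\big((M\#Z,g_Z),\Omega\big)<\eta.
\]
If $g$ ranges over a $C^0$-compact set of metrics which agree on $U$, then $w$ and
the changes made inside $U$ can be chosen independently of $g$.
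\end{theorem}

The key to both results is that the sign in (\ref{leading}) is only a feature of
small perturbations.

\begin{theorem}\label{signs}
Let $n\geq5$ and $k\geq3$. Then $a_k$ takes both positive and negative values on
standard bubbles of dimension $n$.
\end{theorem}

The range of $k$ cannot be enlarged, since the integrand of $a_2$ is positive definite
when $n=5$.

\begin{remark}
We do not claim that the manifolds in Theorem \ref{main} are isospectral, and we do
not settle the isospectral compactness problem. We also do not control their
determinants or their Sobolev constants. The theorem shows that any proof of
compactness or of topological finiteness for $n\geq5$ must use spectral information
which survives none of the approximations a), b) and c).
\end{remark}

\subsection{Outline of the proof}

Sections 2 and 3 deduce Theorems \ref{main} and \ref{relative} from Theorem
\ref{signs}. In Section 2 we use the structure theorem of \cite{sh} to show that
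$d(\Omega+\epsilon B,\Omega)\to0$. In Section 3 we show that any bubble can be
modified, without changing its topology, so that $a_3,\dots,a_K$ vanish. Since
$n\geq5$, the invariants $a_0$, $a_1$ and $a_2$ become small when the bubble is shrunk.
The remaining differences are removed by an infinite sequence of small conformal
changes.

Section 4 proves Theorem \ref{signs}. Long necks with cross-section $S^2$ or $S^4$
handle every $k$ except $k=4$. That case is needed in every dimension. It rests on the
fact that $a_4$ is negative for the asymptotically conic metric
$(1+|x|^2)^{-1/2}|dx|^2$ on $\R^4$, which we prove in the Appendix.

\section{Uniform spectral convergence}

Let $n\geq5$ and $\Omega_\epsilon=\Omega+\epsilon B$. This is the conic degeneration
of \cite{sh} with cross-section the unit sphere. We need two facts about it.

First, $\lambda_i(\Omega_\epsilon)\to\lambda_i(\Omega)$ for each $i$. This is due to
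Degeratu, Mazzeo and Rowlett; see \cite[Theorem 1]{sh}.

Second, let $Q_0$ be the quadrant $\{\sqrt t\geq0,\ \epsilon\geq0\}$ with the origin
blown up radially. By \cite[Theorem 3 and the proof of Lemma 5]{sh}, the function
$t^{n/2}\Tr H^{\Omega_\epsilon}(t)$ is continuous on $Q_0$ for small $\epsilon$, and
\begin{equation}\label{structure}
\Tr H^{\Omega_\epsilon}(t)=\int_B\chi(\epsilon z)H^B(t/\epsilon^2,z,z)\,dz
+\int_\Omega(1-\chi(z))H^\Omega(t,z,z)\,dz+O(t^\infty),
\end{equation}
uniformly in $\epsilon$. Here $\chi$ is a fixed radial cutoff, supported in the flat
ball and equal to one near its center.

\begin{proposition}\label{uniform}
As $\epsilon\to0$, $d(\Omega+\epsilon B,\Omega)\to0$. The convergence is uniform over
any $C^0$-compact set of metrics which agree on the flat ball.
\end{proposition}

\begin{proof}
Let $V=(4\pi)^{-n/2}\Vol(\Omega)$. Fix $\tau>0$ and put $t=\tau\epsilon^2$. The end of
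$B$ is Euclidean, so $H^B(\tau,z,z)\to(4\pi\tau)^{-n/2}$ as $z\to\infty$. Hence
(\ref{structure}) gives $t^{n/2}\Tr H^{\Omega_\epsilon}(t)\to V$ as $\epsilon\to0$. The
continuous extension to $Q_0$ therefore equals $V$ on the whole face created by the
blow-up. That face is compact, so
\begin{equation}\label{joint}
t^{n/2}\Tr H^{\Omega_\epsilon}(t)\to V\quad\text{as }(t,\epsilon)\to(0,0).
\end{equation}

Let $\epsilon_l\to0$ and $i_l\to\infty$, and put $\mu_l=\lambda_{i_l}(\Omega)$.
Consider the measure which gives mass $\mu_l^{-n/2}$ to each of the points
$\lambda_i(\Omega_{\epsilon_l})/\mu_l$. By (\ref{joint}), its Laplace transform
converges pointwise to $Vt^{-n/2}$. The continuity theorem for Laplace transforms
gives, for each $x>0$,
\[
\mu_l^{-n/2}\,\#\{i:\lambda_i(\Omega_{\epsilon_l})\leq x\mu_l\}\to
\frac{Vx^{n/2}}{\Gamma(n/2+1)}.
\]
By Weyl's law on $\Omega$, $\mu_l^{-n/2}i_l\to V/\Gamma(n/2+1)$. Thus
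$\lambda_{i_l}(\Omega_{\epsilon_l})/\mu_l\to1$. Together with the convergence of each
fixed eigenvalue, this proves the first statement.

Suppose that two metrics agree on the flat ball and that their lengths are within a
factor $e^{\delta}$ of each other. This remains true after $\epsilon B$ is inserted.
By the min-max principle, their distance $d$ is at most $(2n+2)\delta$, both before and
after the insertion. The second statement follows by taking a finite net.
\end{proof}

\section{Matching the heat invariants}

In this section we assume Theorem \ref{signs}, and $n\geq5$ except in Section
\ref{low}.

\subsection{Small conformal bubbles}

For $w\in C_c^\infty(\R^n)$, let $[w]$ be the standard bubble $(\R^n,e^{2w}|dx|^2)$.

\begin{lemma}\label{quadratic}
Let $\varphi\in C_c^\infty(\R^n)$ be nonzero, with integral zero. For every $i\geq0$
we have $a_i([s\varphi])=s^2q_i(s)$, where $q_i$ is smooth and $q_i(0)\neq0$. If
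$i\geq2$, then $(-1)^iq_i(0)>0$.
\end{lemma}

\begin{proof}
For $i=0$ and $i=1$ this follows from
\[
a_0([s\varphi])=\int(e^{ns\varphi}-1)\,dx,\qquad
a_1([s\varphi])=\frac{(n-1)(n-2)}6s^2\int e^{(n-2)s\varphi}|\nabla\varphi|^2\,dx.
\]
The curvature is $O(s)$ and $R=2(n-1)s\Delta\varphi+O(s^2)$, so (\ref{leading})
handles $i\geq3$. Finally,
\[
a_2=\frac1{120}\int(R^2+2|\Ric|^2)+\frac1{180}\int(|\Rm|^2-4|\Ric|^2+R^2).
\]
The coefficient of $s^2$ in the last integrand is a multiple of
$(\Delta\varphi)^2-|\nabla^2\varphi|^2$, whose integral is zero.
\end{proof}

Write $A_k=(a_0,\dots,a_k)$.

\begin{lemma}\label{cube}
For each $k$ there are $v\in\R^{k+1}$ and $c>0$ with the following property. If $s>0$
is small and $\max_i|x_i|\leq cs^2$, then $s^2v+x=A_k([w])$ for some $w$ supported in
the unit ball. Moreover $\|w\|_{C^l}\leq C_{k,l}\,s$ for every $l$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in Lemma \ref{quadratic}. Choose distinct small $r_0,\dots,r_k>0$,
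and translates $\varphi_j$ of $\varphi(\cdot/r_j)$ with disjoint supports in the unit
ball. For $w=s\sum_j\sigma_j\varphi_j$ we have
\[
s^{-2}a_i([w])=\sum_{j=0}^k\sigma_j^2\,q_i(s\sigma_j)\,r_j^{n-2i}.
\]
The right side is smooth in $(s,\sigma)$. At $s=0$, $\sigma=(1,\dots,1)$, its Jacobian
in $\sigma$ is $\big(2q_i(0)r_j^{n-2i}\big)_{i,j}$. This is a Vandermonde matrix up to
nonzero row and column factors, so it is invertible. Let $v$ be the value at that
point, and apply the implicit function theorem.
\end{proof}

Shrinking these bubbles lets us move the last invariant by a large amount.

\begin{corollary}\label{box}
Let $k\geq n$ and $T,\delta>0$. There are $v\in\R^{k+1}$ and $\tau>0$ with the
following property. If $|x_i|\leq\tau$ for $i<k$ and $|x_k|\leq T$, then
$v+x=A_k([w])$ for some $w$ supported in the ball of radius $\delta$, with
$\|w\|_{C^{k-n}}<\delta$.
\end{corollary}

\begin{proof}
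Apply Lemma \ref{cube} with $s=(T/c)^{1/2}r^{k-n/2}$, and replace $w$ by
$w(\cdot/r)$. The range allowed for $|x_i|$ becomes $cs^2r^{n-2i}=Tr^{2k-2i}$. The
$C^{k-n}$ norm is $O(sr^{n-k})=O(r^{n/2})$. Now take $r$ small and $\tau=Tr^{2k}$.
\end{proof}

\subsection{Bubbles with vanishing invariants}

If $B$ is a bubble and $B'$ is a standard bubble, let $B+B'$ be obtained by inserting
$B'$ far out on the end of $B$. Then $a_i(B+B')=a_i(B)+a_i(B')$, and
$\Omega+\epsilon(B+B')$ is diffeomorphic to $\Omega+\epsilon B$.

\begin{proposition}\label{null}
For every bubble $B$ and every $K\geq3$, there is a standard bubble $B'$ such that
$a_i(B+B')=0$ for $3\leq i\leq K$.
\end{proposition}

\begin{proof}
Let $\mathcal S\subset\R^{K-2}$ be the set of values of $(a_3,\dots,a_K)$ on standard
bubbles. We show that $\mathcal S=\R^{K-2}$. The set $\mathcal S$ is closed under
addition. By Lemma \ref{cube} it contains a ball, with center $v$ and radius $\rho$,
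say.

Suppose that a nonzero linear form $\sum_{i\leq k}c_ia_i$, with $c_k\neq0$, is
nonnegative on $\mathcal S$. Apply it to $\epsilon B'$, multiply by $\epsilon^{2k-n}$,
and let $\epsilon\to0$. We get $c_ka_k(B')\geq0$ for every standard $B'$, which
contradicts Theorem \ref{signs}. So $\mathcal S$ lies in no half-space bounded by a
hyperplane through the origin, and the convex cone that it generates is all of
$\R^{K-2}$.

It follows that finitely many elements of $\mathcal S$ generate $\R^{K-2}$ as a convex
cone. Rounding the coefficients up to integers, we find a $D$ such that every point of
$\R^{K-2}$ is within distance $D$ of $\mathcal S$. Choose an integer $p>D/\rho$. Then
$\mathcal S$ contains the ball with center $pv$ and radius $p\rho$. Given $x$, pick
$y\in\mathcal S$ within distance $D$ of $x-pv$. Then $x-y\in\mathcal S$, and hence
$x\in\mathcal S$.
\end{proof}

\subsection{Proof of Theorem \ref{relative}}

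There are countably many closed manifolds up to diffeomorphism. List the connected
sums $M\#Z$ as $M_1,M_2,\dots$. Choose pairwise disjoint closed Euclidean balls $D_p$
and $D_p'$, $p\geq1$, inside a compact subset of $U$. Put $k_p=m+n+p$.

At step $p\geq1$ we will choose a bubble $B_p$, a scale $\epsilon_p$, and functions
$w_{0,p},\dots,w_{p,p}$ supported in $D_p$. For $j>p$ we set $w_{j,p}=w_{0,p}$. Define
\[
\Omega_j^p=\Omega+\epsilon_jB_j+[w_{j,1}]+\dots+[w_{j,p}].
\]
Here $\epsilon_jB_j$ is inserted in $D_j'$, and is absent when $j=0$. We require:
\begin{enumerate}
\item[(i)] $\Omega+\epsilon_pB_p$ is diffeomorphic to $M_p$, and
$d(\Omega+\epsilon_pB_p,\Omega)<\eta/2$;
\item[(ii)] $\|w_{j,p}\|_{C^{m+p}}<2^{-p}\eta/(4n)$ for all $j$;
\item[(iii)] $A_{k_p}(\Omega_0^p)=A_{k_p}(\Omega_1^p)=\dots=A_{k_p}(\Omega_p^p)$.
\end{enumerate}
We start from $\Omega_0^0=\Omega$, for which (iii) is empty.

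Suppose that the steps before $p$ have been carried out. Write $k=k_p$ and
\[
x^{(j)}=A_k(\Omega_0^{p-1})-A_k(\Omega_j^{p-1}).
\]
For $j<p$, only the last entry of $x^{(j)}$ can be nonzero, by (iii). Let $T>0$ bound
the absolute values of these entries. Apply Corollary \ref{box} with this $T$, and
with $\delta$ smaller than both $2^{-p}\eta/(4n)$ and the radius of $D_p$. We obtain
$v$ and $\tau$.

By Proposition \ref{null}, there is a bubble $B_p$ which produces $M_p$ and has
$a_i(B_p)=0$ for $3\leq i\leq k$. Since $\Omega_p^{p-1}=\Omega_0^{p-1}+\epsilon_pB_p$,
formula (\ref{scaling}) gives
\[
x^{(p)}=-\big(\epsilon_p^na_0(B_p),\ \epsilon_p^{n-2}a_1(B_p),\
\epsilon_p^{n-4}a_2(B_p),\ 0,\dots,0\big).
\]
Because $n\geq5$, we can take $\epsilon_p$ so small that every entry has size at most
$\tau$. By Proposition \ref{uniform} we can arrange (i) as well. Corollary \ref{box}
now provides, for $0\leq j\leq p$, functions $w_{j,p}$ which satisfy (ii) and have
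$A_k([w_{j,p}])=v+x^{(j)}$. Then $A_k(\Omega_j^p)=A_k(\Omega_0^{p-1})+v$ for all these
$j$, which is (iii).

By (ii), the series $w_j=\sum_pw_{j,p}$ converges in $C^\infty$, and
$\|w_j\|_{C^m}<\eta/(4n)$. So for each $j$, the manifolds $\Omega_j^p$ converge
smoothly to a limit $\Omega_j$. For fixed $j$ and $k$ we have
$a_k(\Omega_j^p)=a_k(\Omega_0^p)$ once $p$ is large. Hence
$a_k(\Omega_j)=a_k(\Omega_0)$.

The manifold $\Omega_j$ is obtained from $\Omega+\epsilon_jB_j$ by the conformal factor
$e^{2w_j}$. This changes the logarithm of each Rayleigh quotient by at most
$2n\sup|w_j|<\eta/2$. With (i), we get $d(\Omega_j,\Omega)<\eta$. We take $w=w_0$.

The metric outside $U$ entered only through the choice of $\epsilon_p$ in (i). The last
statement of the theorem therefore follows from the uniformity in Proposition
\ref{uniform}.\qed

\subsection{Adjusting the eigenvalues}

To obtain part b) of Theorem \ref{main}, we need to move finitely many eigenvalues
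without changing any heat invariant.

\begin{lemma}\label{rotate}
For each $N$ there is a smooth family of metrics $g_\theta$ on $S^n$,
$\theta\in\R^N$, with the following properties. The metrics agree and are flat on an
open set $U$. Their heat invariants do not depend on $\theta$. The map
$\Lambda(\theta)=(\lambda_1(g_\theta),\dots,\lambda_N(g_\theta))$ is a diffeomorphism
near $\theta=0$.
\end{lemma}

\begin{proof}
Start with a rotationally symmetric metric $dr^2+f(r)^2g_{S^{n-1}}$ on $S^n$, where
$f\leq1$ and $f=1$ on a long interval. Eigenfunctions orthogonal to the radial
functions have eigenvalue at least $n-1$. If the interval is long enough, then
$\lambda_{N+1}<n-1$. So $\lambda_1,\dots,\lambda_N$ are simple, with radial normalized
eigenfunctions $\phi_i$. On the interval, $(\phi_i')^2$ is a nonzero multiple of
$\sin^2(\sqrt{\lambda_i}\,r+c_i)$. These functions are linearly independent. Hence
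there are points $z_1,\dots,z_N$ for which the matrix $\big(\phi_i'(z_j)^2\big)$ is
invertible.

Take normal coordinates $x$ at each $z_j$, with $\partial_1=\partial_r$ at the center,
and also at one further point. Using a cutoff, make the metric Euclidean in a small
coordinate ball about each of these points. The resulting metric $g$ is as close as we
like to the old one in $C^1$. By elliptic regularity the eigenfunctions, which we still
call $\phi_i$, are close in $C^1$ as well. Let $\psi_j$ be a bump function of $|x|$ at
$z_j$, with integral one and very small support. Then the matrix
\[
m_{ij}=\int\psi_j\big((\partial_1\phi_i)^2-(\partial_2\phi_i)^2\big)
\]
is invertible. For small $s>0$, put
\[
g_\theta=g+s\sum_j\psi_j\,h(\theta_j),\qquad
h(\vartheta)=2\cos2\vartheta\,dx^1dx^2+\sin2\vartheta\,\big((dx^1)^2-(dx^2)^2\big).
\]
The tensors $\psi_jh(\vartheta)$ are rotations of one another, so the heat invariants
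do not depend on $\theta$. Since $h$ is trace-free, the first variation formula gives
\[
\partial_s\lambda_i\big|_{s=0}=-\sum_j\int\psi_j\,h(\theta_j)(\nabla\phi_i,\nabla\phi_i).
\]
Therefore $\partial\lambda_i/\partial\theta_j=-2s\,m_{ij}+O(s^2)$ at $\theta=0$. Fix
$s$ so small that this matrix is invertible, and let $U$ be the flat ball about the
further point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{low}

Let $n\geq5$. Choose a compact neighborhood $\Theta$ of $0$ which $\Lambda$ maps
diffeomorphically onto a closed ball $D$, with center $\Lambda(0)$ and radius $\rho$.
Take it so small that $d(g_\theta,g_0)<\eta/4$ on $\Theta$.

Apply Theorem \ref{relative} to the family $\{g_\theta\}_{\theta\in\Theta}$, with a
tolerance $\eta'<\eta/4$. On each closed manifold $M=S^n\#M$ we obtain metrics
$g_{M,\theta}$, continuous in $\theta$. Their heat invariants are those of
$e^{2w}g_\theta$. By locality, these depend on neither $M$ nor $\theta$.

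Let $\Lambda_M(\theta)$ be the vector of the first $N$ positive eigenvalues of
$g_{M,\theta}$. If $\eta'$ is small enough, then $|\Lambda_M-\Lambda|\leq\rho$ on
$\Theta$ for every $M$. The continuous map
\[
x\mapsto\Lambda(0)+x-\Lambda_M(\Lambda^{-1}x)
\]
then sends $D$ to itself. By Brouwer's theorem it has a fixed point, so
$\Lambda_M(\theta_M)=\Lambda(0)$ for some $\theta_M\in\Theta$. The metrics
$g_M=g_{M,\theta_M}$ satisfy a) and b). They satisfy c) because $d(g_M,g_0)<\eta/2$.

It remains to consider $n\leq4$. If $n=2$, then $a_1=2\pi\chi(M)/3$. If $n=3$ or $4$,
the inequality
\[
|\Rm|^2\geq\frac4{n-2}\Big|\Ric-\frac Rng\Big|^2+\frac{2R^2}{n(n-1)}
\]
and (\ref{first}) give $\int|\Rm|^2\leq Ca_2$. For $n=4$, the Chern--Gauss--Bonnet
formula then bounds $|\chi(M)|$ in terms of $a_2$. For $n=3$, H\"older's inequality
bounds $\int|R|^{3/2}$ in terms of $a_0$ and $a_2$. If $M$ is hyperbolic with volume
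$V$, then its Yamabe invariant is $-6V^{2/3}$ by Perelman's work
\cite[Section 93]{kl}. So every metric on $M$ has $\int|R|^{3/2}\geq6^{3/2}V$, and $V$
can be arbitrarily large. In each case, given values of $a_0,a_1,a_2$ exclude some
manifolds.\qed

\section{The signs of the heat invariants}

We now prove Theorem \ref{signs}. Lemma \ref{quadratic} already gives standard bubbles
with $(-1)^ka_k>0$, so we need standard bubbles with $(-1)^ka_k<0$.

\subsection{Stretching}

\begin{lemma}\label{stretch}
Let $k\geq1$. Let $X$ be either the unit sphere $S^d$ or a standard bubble of
dimension $d$, and suppose that $a_k(X)\neq0$. Then in every dimension $n>d$ there is a
standard bubble on which $a_k$ has the same sign as $a_k(X)$.
\end{lemma}

\begin{proof}
By induction, it suffices to take $n=d+1$.

Let $X=S^d$. On $\R\times S^d$ consider $e^{2w(y)}(dy^2+g_{S^d})$, where $w=y$ for
$y\leq-1$, $w=0$ on $[0,L]$, and $w=y-L$ for $y\geq L+1$. Use transitions which do not
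depend on $L$, up to translation. With $|x|=e^{y-L}$, and with the origin added, this is
a standard bubble.

Let $X=(\R^d,h)$. On $\R\times\R^d$ consider $dy^2+|dx|^2+\chi(y)(h-|dx|^2)$. Here
$0\leq\chi\leq1$, with $\chi=1$ on $[0,L]$ and $\chi=0$ outside $[-1,L+1]$, again with
fixed transitions. This is also a standard bubble.

In both cases the region $0\leq y\leq L$ is the product $[0,L]\times X$. Hence
$a_k=L\,a_k(X)+C$, with $C$ independent of $L$. Take $L$ large.
\end{proof}

\subsection{Round spheres}

The heat invariants of spheres are classical; see \cite{cw,po}. We recall the form that
we need. Let $\nu$ run over $\frac12+\mathbb N_0$. The eigenvalues of $S^2$ are
$\nu^2-\frac14$, with multiplicity $2\nu$. Those of $S^4$ are $\nu^2-\frac94$, with
multiplicity $\frac13(\nu^3-\frac\nu4)$. For $i\geq1$, the Euler--Maclaurin formula gives
\[
\sum_\nu\nu^{2i-1}e^{-t\nu^2}\sim\frac{(i-1)!}{2t^i}
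+(-1)^{i-1}\sum_{j\geq0}\frac{c_{i+j}}{j!}t^j,\qquad
c_j=\frac{(1-2^{1-2j})|\mathrm B_{2j}|}{2j}>0,
\]
where $\mathrm B_{2j}$ are the Bernoulli numbers. The first values of $c_j$ are
$\frac1{24},\frac7{960},\frac{31}{8064},\frac{127}{30720}$. As formal series,
\begin{align}
\sum_ku_k(S^2)t^k&=e^{t/4}\Big(1+2\sum_{j\geq0}\frac{c_{j+1}}{j!}t^{j+1}\Big),
\label{two}\\
\sum_ku_k(S^4)t^k&=e^{9t/4}\Big(1-\frac t4-\sum_{j\geq0}\beta_jt^{j+2}\Big),
\qquad\beta_j=\frac{4c_{j+2}+c_{j+1}}{2\,j!}>0.\label{four}
\end{align}
In particular $\beta_0=\frac{17}{480}$, $\beta_1=\frac{457}{40320}$ and
$\beta_2=\frac{3287}{645120}$.

\begin{lemma}\label{spheres}
We have $a_k(S^2)>0$ for all $k$, and $a_k(S^4)<0$ for all $k\geq6$.
\end{lemma}

\begin{proof}
The first statement is clear from (\ref{two}). By (\ref{four}),
\[
k!\Big(\frac49\Big)^ku_k(S^4)=1-\frac k9
-\sum_{j=0}^{k-2}\beta_j\Big(\frac49\Big)^{j+2}\frac{k!}{(k-j-2)!}.
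\]
The right side decreases with $k$. For $k=6$, the terms $j=0,1,2$ of the sum exceed
$0.20$, $0.11$ and $0.07$. Their total exceeds $1-\frac69$.
\end{proof}

\subsection{Proof of Theorem \ref{signs}}

For odd $k\geq3$, apply Lemma \ref{stretch} to $S^2$. For even $k\geq6$, apply it to
$S^4$. By Lemma \ref{spheres}, both give standard bubbles with $(-1)^ka_k<0$ in every
dimension $n\geq5$. For $k=4$, apply Lemma \ref{stretch} to the bubble provided by the
next lemma, which is proved in the Appendix. This completes the proof of Theorem
\ref{signs}.

\begin{lemma}[Technical Lemma]\label{technical}
There is a standard bubble of dimension four with $a_4<0$.
\end{lemma}

\appendix
\section{Proof of the Technical Lemma}

General formulas for $a_4$ are known \cite{av}, but they are long. We derive the
special case that we need by Gilkey's method of determining universal coefficients
from examples. Everything in this appendix is four-dimensional.

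\subsection{Conformally flat metrics}

Let $g$ be a locally conformally flat metric on a closed manifold. Put
\[
J=\frac R6,\qquad P=\frac12(\Ric-Jg),\qquad E=P-\frac J4g,\qquad Y=\Delta+J.
\]
Thus $P$ is the Schouten tensor, $J$ is its trace, and $Y$ is the conformal Laplacian.
The curvature is linear in $P$, and $\nabla P$ is totally symmetric. It follows that
\begin{equation}\label{divergence}
\dv E=\tfrac34\,dJ,\qquad \dv(E^2)=\tfrac12E(\nabla J,\cdot)+\tfrac12\,d|E|^2,
\end{equation}
and that $\nabla^*\nabla P+\nabla^2J$ is quadratic in $P$.

Modulo divergences, every invariant of weight six is a multiple of $|\nabla J|^2$ plus a
cubic polynomial in $P$. Every invariant of weight eight is a combination of
\begin{equation}\label{basis}
(\Delta J)^2,\qquad J|\nabla J|^2,\qquad E(\nabla J,\nabla J),\qquad|E|^2\Delta J
\end{equation}
and a quartic polynomial in $P$. Indeed, terms linear in $P$ are divergences.
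Integrating by parts and commuting derivatives reduces the quadratic terms to
$|\nabla J|^2$ or $(\Delta J)^2$, plus terms of higher degree. The cubic terms of weight
eight reduce to contractions of $P\otimes\nabla P\otimes\nabla P$. There are five:
\[
J|\nabla J|^2,\quad P(\nabla J,\nabla J),\quad\langle\nabla|P|^2,\nabla J\rangle,\quad
J|\nabla P|^2,\quad P_{ij}\nabla_lP_{ik}\nabla_lP_{jk}.
\]
Integration by parts and the formula for $\nabla^*\nabla P$ express the last two through
the third, quartic terms, $J\langle P,\nabla^2J\rangle$ and
$\langle P^2,\nabla^2J\rangle$. These last two are reduced by (\ref{divergence}).

We will evaluate such invariants on metrics
\begin{equation}\label{warped}
g=e^{2w(y)}(dy^2+g_\kappa),
\end{equation}
where $g_\kappa$ is the round metric of curvature $\kappa$ on $S^3$. Let $X$ be the
radial eigenvalue of $P$ minus its tangential eigenvalue. Primes denote
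$y$-derivatives, and we put
\[
a=w',\qquad b=w'',\qquad m=\kappa-a^2,\qquad S=-b'-2am.
\]
The tangential and radial sectional curvatures are $e^{-2w}m$ and $-e^{-2w}b$. Hence
\begin{equation}\label{dictionary}
J=e^{-2w}(m-b),\quad X=-e^{-2w}(m+b),\quad|\nabla J|^2=e^{-6w}S^2,\quad
\Delta J=-e^{-4w}S'.
\end{equation}
Also $|E|^2=\frac34X^2$, $\tr E^3=\frac38X^3$ and
$E(\nabla J,\nabla J)=\frac34X|\nabla J|^2$. Since $\tr E=0$, an invariant polynomial in
$P$ is a polynomial in $J$ and $X$ \emph{with no term linear in $X$}.

\subsection{Reduction to the conformal Laplacian}

Write $u_k(D)$ and $a_k(D)$ for the heat coefficients of an operator $D$. Gilkey's
formulas for the first coefficients of a Schr\"odinger operator \cite{gi}, also
recorded in \cite[Section 4.1]{va}, give
$u_2(Y)=-\frac1{30}\Delta J+\frac1{45}(|P|^2-J^2)$ and, for any function $v$,
\[
u_3(Y-v)=u_3(Y)+v\,u_2(Y)+\tfrac1{60}\Delta^2v+\tfrac1{90}\dv(\Ric\nabla v)
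-\tfrac16v\Delta v+\tfrac1{12}|\nabla v|^2+\tfrac16v^3.
\]
Now $\frac d{ds}a_4(Y-sJ)=\int J\,u_3(Y-sJ)$. Integrating over $0\leq s\leq1$ gives
\begin{equation}\label{split}
a_4(\Delta)=\mathcal Q+\int J\,u_3(Y)+a_4(Y),
\end{equation}
where
\begin{equation}\label{q}
\mathcal Q=\int\Big(\tfrac12J^2u_2(Y)+\tfrac1{120}(\Delta J)^2
-\tfrac1{180}\Ric(\nabla J,\nabla J)-\tfrac1{12}J|\nabla J|^2+\tfrac1{24}J^4\Big).
\end{equation}
For the metrics (\ref{warped}), $|P|^2-J^2=\frac34(X^2-J^2)$ and
$\Ric(\nabla J,\nabla J)=\frac32(J+X)|\nabla J|^2$.

We determine the other two terms of (\ref{split}) from three facts.

\smallskip
(A) On the unit sphere, $J=2$ and $X=0$. Multiplying (\ref{four}) by $e^{-2t}$ gives
$u_3(Y)=-\frac8{315}$ and $u_4(Y)=-\frac1{105}$.

\smallskip
(B) In terms of (\ref{basis}), the coefficient of $(\Delta J)^2$ in $a_4(\Delta)$ is
$(11\cdot36+2\cdot12)/30240=\frac1{72}$. This is (\ref{leading}) with $k=4$.

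\smallskip
(C) If $w$ is periodic in (\ref{warped}), then $a_k(Y)/\Vol(S^3,g_\kappa)$ does not
depend on $\kappa$.

\smallskip
To prove (C), note that $Y$ is conjugate to
$e^{-2w}(-\partial_y^2+\Delta_{g_\kappa}+\kappa)$, by conformal covariance. The operator
$\Delta_{g_\kappa}+\kappa$ has eigenvalues $\kappa l^2$ with multiplicity $l^2$,
$l\geq1$. Let $\Phi(t,\nu)$ be the heat trace of $e^{-2w}(-\partial_y^2+\nu^2)$ on the
circle. It is entire in $\nu$. For $t\leq1$ and $|\Im\nu|\leq t^{-1/2}$ it is bounded by
$Ct^{-1/2}e^{-ct(\Re\nu)^2}$, by the Trotter formula and H\"older's inequality for trace
norms. Poisson summation, with a shift of contour in the nonzero Fourier modes, gives
\[
\Tr e^{-tY}=\frac12\sum_{l\in\mathbb Z}l^2\Phi(t,\sqrt\kappa\,l)
=\frac{\kappa^{-3/2}}2\int_\R\nu^2\Phi(t,\nu)\,d\nu+O(t^\infty).
\]
This proves (C).

We will also use the following observation. Suppose that $l\geq1$, and that
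$Q(w,\dots,w^{(l)})$ has integral zero for all periodic $w$. Then its Euler--Lagrange
expression vanishes. The coefficient of $w^{(2l)}$ there shows that $Q$ is affine in
$w^{(l)}$. In particular, let $G(m,b)$ be a form of degree $d\geq1$, and let $p>0$. If
$\int e^{-pw}G\,dy=0$ for all $w$ and $\kappa$, then $G=0$. For $G$ must be
$c_0m^d+c_1m^{d-1}b$, and the coefficients of $\kappa^d$ and $\kappa^{d-1}$ give
$c_0=c_1=0$, because $\int e^{-pw}b\,dy=p\int e^{-pw}a^2\,dy$.

\subsection{The second term}

For periodic $w$ we can write
\[
\frac{a_3(Y)}{\Vol(S^3,g_\kappa)}=\int e^{-2w}\big(cS^2+F(m,b)\big)\,dy,
\]
with a universal constant $c$ and a universal cubic form $F$. Write $\equiv$ for
equality after integration against $e^{-2w}dy$, so that $f'\equiv2af$. Taking $f=ab$ and
$f=am$ gives $ab'\equiv2a^2b-b^2$ and $mb\equiv2a^2(b+m)$. Since $\partial_\kappa S=-2a$,
fact (C) says that
\[
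0\equiv-4c\,aS+\partial_mF\equiv4c(mb-b^2)+\partial_mF.
\]
Therefore $F=c(4mb^2-2m^2b)+c'b^3$. The absence of a term $J^2X$ forces $c'=\frac23c$.
Then $e^{-6w}F=c(\frac23J^3-JX^2-\frac13X^3)$, and (A) gives $c=-\frac1{210}$. The
coefficients are universal, so on every closed locally conformally flat manifold
\begin{equation}\label{athree}
a_3(Y)=-\frac1{210}\int\Big(|\nabla J|^2+\tfrac23J^3-\tfrac43J|E|^2-\tfrac89\tr E^3\Big).
\end{equation}

Now vary the metric through $e^{2s\varphi}g$, and write $\delta$ for the derivative at
$s=0$. By \cite{bo,pr}, $\delta a_3(Y)=-2\int\varphi\,u_3(Y)$. The volume form varies by
$4\varphi$ times itself, and $\delta J=-2\varphi J+\Delta\varphi$. As an endomorphism, $E$
varies by $-2\varphi E$ minus the trace-free Hessian of $\varphi$. Take $\varphi=J$. By
(\ref{divergence}), the variations of the four integrals in (\ref{athree}), without the
factor $-\frac1{210}$, are the integrals of
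\begin{gather*}
2(\Delta J)^2-6J|\nabla J|^2,\qquad 4J|\nabla J|^2-\tfrac43J^4,\\
-2J|\nabla J|^2-\tfrac83E(\nabla J,\nabla J)-\tfrac43|E|^2\Delta J+\tfrac83J^2|E|^2,\\
-\tfrac43E(\nabla J,\nabla J)-\tfrac23|E|^2\Delta J+\tfrac{16}9J\tr E^3.
\end{gather*}
Adding these, we find that for the metrics (\ref{warped}),
\begin{multline}\label{second}
420\int J\,u_3(Y)=\int\Big(2(\Delta J)^2-4J|\nabla J|^2-3X|\nabla J|^2-\tfrac32X^2\Delta J\\
-\tfrac43J^4+2J^2X^2+\tfrac23JX^3\Big).
\end{multline}

\subsection{The third term}

By (B), (\ref{split}), (\ref{q}) and (\ref{second}), the coefficient of $(\Delta J)^2$ in
$a_4(Y)$ is $\frac1{72}-\frac1{120}-\frac1{210}=\frac1{1260}$. So there are constants
$\alpha,\beta,\gamma$ and a quartic form $F$ with
\[
\frac{1260\,a_4(Y)}{\Vol(S^3,g_\kappa)}=\int e^{-4w}\Big(S'^2+
\big(\alpha(m-b)-\beta(m+b)\big)S^2+\gamma(m+b)^2S'+F(m,b)\Big)dy.
\]
Now let $\equiv$ refer to the measure $e^{-4w}dy$, so that $f'\equiv4af$. Differentiate
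in $\kappa$, using $\partial_\kappa S=-2a$ and $\partial_\kappa S'=-2b$. Remove $S'$ by
integration by parts, and substitute $m'=-2ab$ and $b'=-S-2am$. Fact (C) becomes
\begin{equation}\label{condition}
0\equiv(\alpha-\beta+2\gamma-4)S^2+(\mu m+\nu b)\,aS-2\gamma b(m+b)^2+\partial_mF,
\end{equation}
where $\mu=12\gamma-8-4(\alpha-\beta)$ and $\nu=12\gamma-16+4(\alpha+\beta)$.

The right side must be affine in $b'$. So $\alpha-\beta=4-2\gamma$, and hence
$\mu=20\gamma-24$. Taking $f=amb$, $f=ab^2$ and $f=am^2$ gives
\begin{align*}
amS&\equiv mb^2-2a^2b^2-4a^2mb-2a^2m^2,\\
abS&\equiv\tfrac12b^3-2a^2b^2-2a^2mb,\\
m^2b&\equiv4a^2m(b+m).
\end{align*}
After we substitute the first two relations, the right side of (\ref{condition}) must be
affine in $b$. The term $a^2b^2$ then gives $\nu=-\mu$. The third relation turns what is
left into a cubic form in $(m,b)$, which must vanish. Thus
\[
\partial_mF=\frac\mu2\,b(m-b)^2+2\gamma\,b(m+b)^2.
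\]
Since $e^{-2w}b=-\frac12(J+X)$, integrating in $m$ gives, for some constant $c$,
\[
e^{-8w}F=-\frac\mu{12}J^3(J+X)+\frac\gamma3X^3(J+X)+c\,(J+X)^4.
\]
The absence of a term $J^3X$ forces $c=\mu/48$. The coefficient of $J^4$ is then
$-\mu/16$, so (A) gives $\mu=1260/105=12$. It follows that $\gamma=\frac95$, $\alpha=-2$
and $\beta=-\frac{12}5$, and that
\[
e^{-8w}F=-\tfrac34J^4+\tfrac32J^2X^2+\tfrac85JX^3+\tfrac{17}{20}X^4.
\]

\subsection{The example}

The first three columns of the table below list the coefficients of the three terms of
(\ref{split}), multiplied by $1260$. The fourth column is their sum. The last column is
explained below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c|c}
&\mathcal Q&\int Ju_3(Y)&a_4(Y)&a_4(\Delta)&I\\ \hline
(\Delta J)^2&21/2&6&1&35/2&135/4\\
J|\nabla J|^2&-315/2&-12&-2&-343/2&183/32\\
X|\nabla J|^2&-21/2&-9&-12/5&-219/10&-63/32\\
X^2\Delta J&0&-9/2&-9/5&-63/10&27/80\\
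J^4&42&-4&-3/4&149/4&2033/384\\
J^2X^2&21/2&6&3/2&18&75/128\\
JX^3&0&2&8/5&18/5&-207/640\\
X^4&0&0&17/20&17/20&27/128
\end{array}
\]
As a check, the cylinder $\R\times S^3$ has $J=1$ and $X=-1$. The fourth column gives
$u_4=\frac1{24}$, in agreement with $\sum u_k(S^3)t^k=e^t$. The formula also applies to
rotationally symmetric bubbles $[v]$, as we see by inserting them in a large flat torus.

Consider the metric $g_*=(1+|x|^2)^{-1/2}|dx|^2$ on $\R^4$. It has the form
(\ref{warped}) with $\kappa=1$, $|x|=e^y$ and $w=y-\frac14\log(1+e^{2y})$. Let
$\xi=|x|^2/(2+2|x|^2)$, which ranges over $(0,\frac12)$. Then $\xi'=2\xi(1-2\xi)$ and
$a=1-\xi$, and
\begin{gather*}
m-b=\xi(4-5\xi),\qquad m+b=3\xi^2,\qquad e^{-4w}dy=\frac{d\xi}{8\xi^3},\\
S=6\xi^2(5\xi-3),\qquad S'=36\xi^2(5\xi-2)(1-2\xi).
\end{gather*}
By (\ref{dictionary}), each of the eight invariants in the table is $e^{-8w}$ times a
polynomial $p(\xi)$. Its integral over $(\R^4,g_*)$ is $\frac{\pi^2}4I$, where
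$I=\int_0^{1/2}\xi^{-3}p(\xi)\,d\xi$. In the order of the table, the integrands
$\xi^{-3}p(\xi)$ are
\begin{gather*}
1296\,\xi(5\xi-2)^2(1-2\xi)^2,\qquad36\,\xi^2(4-5\xi)(3-5\xi)^2,\qquad
-108\,\xi^3(3-5\xi)^2,\\
-324\,\xi^3(5\xi-2)(1-2\xi),\qquad\xi(4-5\xi)^4,\qquad9\,\xi^3(4-5\xi)^2,\\
-27\,\xi^4(4-5\xi),\qquad81\,\xi^5.
\end{gather*}
Their integrals form the last column. Multiplying the last two columns and adding, we
get
\begin{equation}\label{negative}
-\frac{546731}{3840}=-142.37\ldots<0.
\end{equation}

It remains to make the metric Euclidean near infinity. Let $\chi$ be a radial cutoff,
equal to one for $|x|\leq1$ and to zero for $|x|\geq2$. For large $L$, put
\[
v_L(x)=-\tfrac14\chi(x/L)\log(1+|x|^2)-\tfrac12\big(1-\chi(x/L)\big)\log L.
\]
The metric $e^{2v_L}|dx|^2$ equals $g_*$ for $|x|\leq L$, and it is a constant multiple of
$|dx|^2$ for $|x|\geq2L$. After a dilation of the coordinates it is a standard bubble
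$B_L$. On the annulus $L\leq|x|\leq2L$, it is isometric to $L$ times a metric on
$1\leq|x|\leq2$ which converges smoothly as $L\to\infty$. So the integral over this
annulus of any invariant of weight eight is $O(L^{-2})$. Therefore $1260\,a_4(B_L)$
converges to $\pi^2/4$ times the number (\ref{negative}), and $a_4(B_L)<0$ for large $L$.
This proves Lemma \ref{technical}.\qed

\end{document}
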